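\documentclass[oneside,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Nondistortionary elicitation: a short proof]{A short proof of the
characterization of nondistortionary belief elicitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which questions about a subject's own choice can a researcher reward without
changing that choice? P\k{e}ski and Stewart give the answer for three classes
of decision problems. Their theorem for experiments with several tasks rests on
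a long analysis of cycles of adjacent actions. We prove all three
characterizations, under the original hypotheses, without that analysis. The
key observation is that the question asked after an action is determined by the
questions asked after three independent neighboring actions, and often by two.
\end{abstract}

\maketitle

\section{Introduction}

Many experiments end by asking subjects how they think they did. A subject who
has answered a multiple-choice question may be asked for the chance that he is
right. One who has finished a test may be asked what score he expects, or how
much he thinks he improved along the way. Paying for accurate answers gives him
a reason to tell the truth. It may also give him a reason to act differently in
the task, since a deliberately bad performance is easy to forecast.

\citet{PS}, henceforth PS, call a question \emph{incentivizable} if some
payment scheme makes truthful reporting strictly optimal and leaves the optimal
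actions unchanged. They characterize such questions in three classes of
problems. The classes differ in which pairs of actions are \emph{adjacent},
meaning that the two can tie for first place with no third action. The hardest
of the three theorems, and our main target, concerns \emph{product problems},
in which payoffs are summed over several tasks. It says that a question that
varies with at least three tasks is incentivizable exactly when it asks for a
weighted sum of the task payoffs, up to an action-independent term and a change
of units.

The starting point of PS is that the centered questions at two adjacent actions
differ by a scale factor and a multiple of the payoff difference. Their proof
shows that the scale factors multiply to one around every cycle. It reduces the
claim to short cycles, sorts these by which components of the question vanish,
and chooses the factors case by case on edges where they are not unique. The
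product theorem alone takes eleven lemmas. Complete adjacency graphs require a
second argument, which glues cycles together.

We write down the answer first and then show that it is the only one. From the
questions at a base action and at one neighbor in each task, we build a
candidate of the desired form. An Extension Lemma, proved by subtracting one
equation from another, says that two incentivizable question profiles that
agree at enough neighbors of an action agree at that action too. Induction on
the distance from the base action completes the proof. No scale factor is
followed around a cycle, so it does not matter whether the factors are unique.

The same lemma settles complete graphs in a paragraph, and one payment formula
gives sufficiency in all three classes. Table~\ref{tab} summarizes the
argument. The paper is self-contained, and Theorems
\ref{thm:tree}--\ref{thm:product} carry the same numbers as in PS.

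\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Adjacency graph & Condition & Proof of necessity\\
\hline
Tree & Aligned on adjacent pairs & Adjacency Lemma\\
Complete & Aligned & Fit one weight, then extend\\
Product & Weighted aligned & Fit one weight per task, then extend\\
\hline
\end{tabular}
\medskip
\caption{The three characterizations.}\label{tab}
\end{table}

\subsection{Related literature: experiments}

Product problems describe tests that pay for each correct answer, as well as
designs in which one of several tasks is drawn for payment
\citep[see][]{ACH}. A single multiple-choice item, such as those after which
\citet{Coffman} elicits confidence, has a complete adjacency graph. A forecast
rewarded by quadratic loss has a tree. PS survey these applications and work
out what the theorems imply for them.

\subsection{Related literature: theory}

The model, the three theorems, and the Adjacency Lemma are due to PS, and we
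borrow several ingredients of their proofs. We prove the Adjacency Lemma by a
condensed version of their argument. Our payment formula is the variant of the
mechanism of \citet{BDM} that they use for product problems. They also exploit
the independence of the subspaces attached to different tasks and, for complete
graphs, the fact that three coordinate planes meet only at the origin. What is
new here is the comparison with a candidate through the Extension Lemma, and
the use of the same payment formula for trees.

\citet{CWZ} allow several questions at once and characterize a stronger, robust
notion of incentivizability. Their necessity argument also passes through
products of coefficients around cycles, with matrices in place of scalars.

Growing a graph one vertex at a time is a familiar device in the study of
indecomposable polytopes. There, a point is pinned down by two neighbors and
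the directions of the edges to them; see \citet{Kallay} and
\citet[Proposition~1]{PY}. The Extension Lemma is an analogue for vectors that
are known only up to scale, which is why it sometimes needs a third neighbor.
Lemma~\ref{lem:local}, used only for trees, is a form of the standard fact that
a locally optimal vertex of a polyhedron is globally optimal. It is close to
the conditions for best-response equivalence in \citet{MU}.

\section{Model}

A \emph{decision problem} has a finite set $\Theta$ of states, a finite set $A$
of actions, and a payoff vector $u(a)\in\R^\Theta$ for each action. Under a
belief $p\in\Delta(\Theta)$, the expectation of $v\in\R^\Theta$ is $p\cdot v$.
Let $A(p)$ be the set of actions that maximize $p\cdot u(a)$. As in PS, each
action is assumed to be the unique optimum at some belief.

A \emph{question profile} is a map $X:A\to\R^\Theta$. A subject who chose $a$
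is asked for the number $p\cdot X(a)$. An \emph{elicitation method} specifies
his total payoff $V(r,a)\in[0,1]^\Theta$ for each report $r\in\R$ and action
$a$.

\begin{defn}
The profile $X$ is \emph{incentivizable} if some elicitation method $V$
satisfies, at every belief $p$,
\[
\operatorname*{arg\,max}_{(r,a)}\ p\cdot V(r,a)
=\{(p\cdot X(a),a):a\in A(p)\}.
\]
\end{defn}

\section{Overview for practitioners}

Suppose that a subject takes a true-or-false test with $I\geq3$ items and is
paid for each correct answer. The experimenter has a follow-up question in mind
for each of the $2^I$ answer sheets, and the question varies with at least
three of the answers.

Our proof shows that if her questions are incentivizable, then $I+1$ of them
determine all the others up to units. These are the question after a suitable
base sheet and the questions after the $I$ sheets that differ from it in one
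answer. Each of the latter reveals the weight placed on one item. With three
items, for instance, the expected score has weights $(1,1,1)$, and the expected
improvement from the first item to the average of the other two has weights
$(-1,\frac12,\frac12)$. If the remaining questions match the weights, formula
\eqref{eq:pay} below supplies the payments. If they do not, no payments work.

\section{Sufficient conditions}\label{sec:suff}

Two questions $x,y\in\R^\Theta$ are \emph{equivalent}, written $x\sim y$, if
$x=\gamma y+\kappa\one$ for some $\gamma\neq0$ and $\kappa\in\R$, where $\one$
is the vector of ones. Two profiles $X$ and $Y$ \emph{agree at $a$} if
$X(a)\sim Y(a)$. They are \emph{equivalent} if they agree at every action.

\begin{defn}
The profile $X$ is \emph{aligned with $u$ on $B\subseteq A$} if there are
$d\in\R^\Theta$ and $\tau\in\R$ such that $X(a)\sim d+\tau u(a)$ for all
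$a\in B$. When $B=A$, we omit the reference to $B$.\footnote{PS require
$\tau\in\{0,1\}$. Dividing by $\tau$ when it is nonzero shows that the two
definitions coincide.}
\end{defn}

All of our sufficiency results come from one property.

\begin{defn}\label{def:neutral}
A profile $Y$ is \emph{neutral} if there is $\delta>0$ such that, whenever
$|t|\leq\delta$, the payoffs $u+tY$ and $u$ have the same optimal actions at
every belief.
\end{defn}

\begin{prop}\label{prop:suff}
Every profile equivalent to a neutral profile is incentivizable. In particular,
every profile aligned with $u$ is incentivizable.
\end{prop}

For a neutral $Y$, a small $\varepsilon>0$, and reports in a bounded interval,
the researcher pays
\begin{equation}\label{eq:pay}
V(r,a)=u(a)+\varepsilon\Bigl(rY(a)-\frac{r^2}{2}\one\Bigr).
\end{equation}
Whatever action the subject takes, he wants to report truthfully. Whatever he
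reports, neutrality leaves his best actions unchanged. Formal proofs of this
and the later results are collected in the appendix.

\section{Necessary conditions}\label{sec:nec}

Distinct actions $a$ and $b$ are \emph{adjacent}, or \emph{neighbors}, if
$A(p)=\{a,b\}$ for some $p$. These pairs are the edges of the \emph{adjacency
graph}. Let $\bar v$ denote the vector $v$ with the mean of its coordinates
subtracted, so that $x\sim y$ exactly when $\bar x$ is a nonzero multiple of
$\bar y$. Put $\Delta_a^b=\bar u(b)-\bar u(a)$. This vector is nonzero for
$a\neq b$, since otherwise one of the two actions could never be uniquely
optimal.

\begin{lem}[Adjacency Lemma, PS]\label{lem:adj}
If $X$ is incentivizable and $a$ and $b$ are adjacent, then
\begin{equation}\label{eq:adj}
\bar X(b)=\sigma\bar X(a)+\rho\Delta_a^b
\quad\text{for some $\sigma\neq0$ and $\rho\in\R$.}
\end{equation}
Equivalently, with $\tau=\rho/\sigma$,
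\begin{equation}\label{eq:fit}
X(b)\sim X(a)+\tau\bigl(u(b)-u(a)\bigr).
\end{equation}
\end{lem}

Thus the question at a neighbor of $a$ confines $\bar X(a)$ to a subspace of
dimension at most two. Two different planes share at most a line, and a line is
all that we need, because questions matter only up to scale. The next lemma
makes this precise.

\begin{lem}[Extension Lemma]\label{lem:ext}
Let $X$ and $Y$ be incentivizable. Suppose that they agree at neighbors
$b_1,\dots,b_k$ of $a$, and that $\Delta_a^{b_1},\dots,\Delta_a^{b_k}$ are
linearly independent. Then they agree at $a$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k=2$ and $\bar Y(a)\notin\spn\{\Delta_a^{b_1},\Delta_a^{b_2}\}$;
\item[(ii)] $k=3$.
\end{enumerate}
\end{lem}

Part (ii) places no condition on the questions. It therefore covers the
degenerate situations, including those in which a centered question is zero.

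\section{Adjacency trees}\label{sec:tree}

In the absence of cycles, the Adjacency Lemma is the only restriction.

\begin{thm}\label{thm:tree}
In a problem whose adjacency graph is a tree, the incentivizable profiles are
exactly those that are aligned with $u$ on each adjacent pair.
\end{thm}

To prove sufficiency, we change the units of the questions one at a time,
moving outward from a root, until the change in the question along each edge is
a multiple of the change in payoffs. The resulting profile is neutral by the
following fact, which holds for any adjacency graph.

\begin{lem}\label{lem:local}
Let $w:A\to\R^\Theta$. If $w(b)-w(a)$ is a positive multiple of $u(b)-u(a)$ for
all adjacent $a$ and $b$, then $w$ and $u$ have the same optimal actions at
every belief.
\end{lem}

\section{Adjacency cycles}\label{sec:complete}

At the other extreme, all pairs of actions are adjacent.

\begin{thm}\label{thm:complete}
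Consider a problem with at least four actions and a complete adjacency graph,
in which $\Delta_a^{b},\Delta_a^{c},\Delta_a^{e}$ are linearly independent
whenever $a,b,c,e$ are distinct. The incentivizable profiles are exactly those
that are aligned with $u$.
\end{thm}

By \eqref{eq:fit}, some aligned profile $Y$ agrees with $X$ at two given
actions. If these are chosen well, part (i) of the Extension Lemma adds a
third action. Part (ii) then adds all the others at once.

\section{Product problems}\label{sec:product}

A \emph{product problem} is a decision problem made up of \emph{tasks}
$(\Theta_i,A_i,u_i)$, $i=1,\dots,I$, with $\Theta=\prod_i\Theta_i$,
$A=\prod_iA_i$, and $u(a;\theta)=\sum_iu_i(a_i,\theta_i)$. Beliefs may
correlate the states of different tasks in any way. We regard $u_i(a_i)$ as a
vector in $\R^\Theta$ that depends only on $\theta_i$, and write
$\Delta_{a_i}^{b_i}=\bar u_i(b_i)-\bar u_i(a_i)$.

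The profile $X$ \emph{depends nontrivially} on task $i$ if $X(a)\not\sim X(b)$
for some $a$ and $b$ that differ only in that task. It is \emph{weighted
aligned} if it is equivalent to a profile of the form
\begin{equation}\label{eq:weighted}
Y(a)=d+\sum_i\tau_iu_i(a_i),\qquad d\in\R^\Theta,\quad
\tau_1,\dots,\tau_I\in\R.
\end{equation}
Written out, this means that
$X(a;\theta)=\kappa(a)+v(a)\bigl(d(\theta)+\sum_i\tau_iu_i(a_i,\theta_i)\bigr)$
for some numbers $\kappa(a)$ and $v(a)\neq0$.

\begin{thm}\label{thm:product}
Consider a product problem in which each task $i$ either has two actions, or
has a complete adjacency graph with $\Delta_{a_i}^{b_i},\Delta_{a_i}^{c_i}$
linearly independent whenever $a_i,b_i,c_i$ are distinct. A profile that
depends nontrivially on at least three tasks is incentivizable if and only if
it is weighted aligned.
\end{thm}

\subsection{Proof idea}

Take three binary tasks, so that the actions are the vertices of a cube. Let
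$E_i$ be the span of the centered payoff differences in task $i$. Nontrivial
dependence on all three tasks gives a vertex, say $000$, whose centered
question lies outside $E_i+E_j$ for all $i$ and $j$.

Choose the candidate $Y$ in \eqref{eq:weighted} to equal $X$ at $000$, and
choose its three weights so that it agrees with $X$ at $100$, $010$, and $001$.
The vertex $110$ now has two neighbors at which the profiles agree. Moreover,
$\bar Y(110)$ differs from $\bar X(000)$ by an element of $E_1+E_2$, so it too
lies outside that subspace. Part (i) of the Extension Lemma gives agreement at
$110$, and likewise at $101$ and $011$. The last vertex, $111$, has three
neighbors at which the profiles agree, and part (ii) applies. The general proof
in Appendix~\ref{app:product} follows the same steps.

\section{Discussion}

\subsection{Weaker hypotheses}

The assumption of three nontrivial tasks serves only to produce a base action
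satisfying \eqref{eq:base} in Appendix~\ref{app:product}. The conclusion of
Theorem~\ref{thm:product} therefore holds with any number of tasks whenever
such an action exists, for example when some $\bar X(a)$ lies outside
$E_1+\dots+E_I$.

Similarly, the product form of $\Theta$ serves only to establish facts (F1) and
(F2) in that appendix. The proof thus extends to payoffs
$\sum_iu_i(a_i,\theta)$, which PS mention in a footnote, whenever those two
facts hold.

\subsection{Two tasks}

Two nontrivial tasks are not enough in general. Let $\Theta_i=A_i=\{-1,1\}$ and
$u_i=a_i\theta_i$ for $i=1,2$. Let $X$ ask for $2\theta_1+\theta_2$ after the
action $(1,1)$ and for $\theta_1+\theta_2$ after the other three. Every $Y$ of
the form \eqref{eq:weighted} satisfies $Y(1,1)=Y(1,-1)+Y(-1,1)-Y(-1,-1)$. If
the three vectors on the right are equivalent to $\theta_1+\theta_2$, the one
on the left cannot be equivalent to $2\theta_1+\theta_2$. So $X$ is not
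weighted aligned.

It is nevertheless incentivizable. Let $\psi_a(z)=z^2$, except that
$\psi_{(1,-1)}(z)=4z^2$ for $z\geq0$. For $|r|\leq3$, pay
$Ku(a;\theta)+\psi_a(r)+\psi_a'(r)(X(a;\theta)-r)$. For other reports pay a
lower constant, and rescale to $[0,1]$. By strict convexity of $\psi_a$, the
truthful report is the unique best one. Before rescaling, it yields
$K\,a\cdot s+\phi_a(s)$, where $s$ is the expectation of $(\theta_1,\theta_2)$
and $\phi_a(s)=\psi_a(p\cdot X(a))$. Checking the four half-axes shows that
$\phi_a(s)=\phi_b(s)$ whenever $a$ and $b$ are both optimal at $s$.

Now let $a\in A(p)$, and let $\ell$ be the sum of $|s_i|$ over the tasks in
which another action $b$ differs from $a$. Switching to $b$ costs $2K\ell$ in
the first term. Setting those coordinates of $s$ to zero makes both actions
optimal, so $|\phi_b(s)-\phi_a(s)|\leq2L\ell$, where $L$ is a common Lipschitz
constant of the four functions on $[-1,1]^2$ in the $\ell^1$ norm. If $K>L$,
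then $b$ ties with $a$ when $\ell=0$, which is exactly when $b\in A(p)$, and is
strictly worse otherwise.

\appendix

\section{Proofs for Section \ref{sec:suff}}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Let $Y$ be neutral, with $\delta$ as in Definition~\ref{def:neutral}. Choose
$M>0$ with $|Y(a;\theta)|\leq M$ for all $a$ and $\theta$, and put
$\varepsilon=\delta/M$. Define $V$ by \eqref{eq:pay} for $|r|\leq M$. For
$|r|>M$, let $V$ be a constant below all of these values. A positive affine
transformation brings $V$ into $[0,1]$ without affecting any choice.

Fix $p$. For each $a$, the unique best report is $p\cdot Y(a)\in[-M,M]$; in
particular, an optimal pair exists. For each $r\in[-M,M]$, the set of best
actions is $A(p)$, by neutrality. So every optimal pair has the form
$(p\cdot Y(a),a)$ with $a\in A(p)$. Conversely, if $(r,a)$ is optimal and
$b\in A(p)$, then $(r,b)$ is optimal too, which forces $r=p\cdot Y(b)$. Hence
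$Y$ is incentivizable.

If $X(a)=\gamma(a)Y(a)+\kappa(a)\one$ with $\gamma(a)\neq0$, the method
$V\bigl((r-\kappa(a))/\gamma(a),a\bigr)$ works for $X$. Finally, $Y=d+\tau u$
is neutral, because $u+tY=td+(1+t\tau)u$ and $1+t\tau>0$ for small $|t|$.
\end{proof}

\section{Proofs for Section \ref{sec:nec}}

\begin{proof}[Proof of Lemma \ref{lem:adj}]
The vector $u(b)-u(a)$ has coordinates of both signs, so $a$ and $b$ have the
same expected payoff at some full-support belief. Mixing a little of that
belief into one at which only $a$ and $b$ are optimal gives a full-support $p$
with $A(p)=\{a,b\}$.

Let $h$ be orthogonal to $\one$, $u(b)-u(a)$, and $X(a)$. After scaling $h$
down, $p\pm h$ are beliefs with $A(p\pm h)=\{a,b\}$. Let $V$ be a method that
incentivizes $X$, and put
\[
r=p\cdot X(a),\qquad s=p\cdot X(b),\qquad g=V(r,a)-V(s,b).
\]
The pair $(r,a)$ is optimal at $p\pm h$, so $(p\pm h)\cdot g\geq0$. Both pairs
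are optimal at $p$, so $p\cdot g=0$. Hence $(p+h)\cdot g=0$, and $(s,b)$ is
optimal at $p+h$. The report $s$ must then be truthful at $p+h$, which gives
$h\cdot X(b)=0$.

Since $h$ was arbitrary, $X(b)\in\spn\{\one,u(b)-u(a),X(a)\}$. Centering gives
$\bar X(b)=\sigma\bar X(a)+\rho\Delta_a^b$ for some $\sigma$ and $\rho$. If
$\bar X(b)$ is not a multiple of $\Delta_a^b$, then $\sigma\neq0$. If it is,
the same argument with $a$ and $b$ exchanged shows that $\bar X(a)$ is one too,
and we may take $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Write $\Delta_j=\Delta_a^{b_j}$. Apply \eqref{eq:adj} to $Y$ going from $a$ to
$b_j$, use the agreement at $b_j$, and apply \eqref{eq:adj} to $X$ going back
to $a$. The result is
\[
\bar X(a)=\sigma_j\bar Y(a)+\rho_j\Delta_j,\qquad\sigma_j\neq0,
\qquad j=1,\dots,k.
\]
Subtracting two of these equations, with $j\neq l$, gives
\[
(\sigma_j-\sigma_l)\bar Y(a)=\rho_l\Delta_l-\rho_j\Delta_j.
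\]
If $\bar Y(a)$ is zero or lies outside $\spn\{\Delta_j,\Delta_l\}$, both sides
must vanish. Then $\rho_j=0$ by independence, and $X(a)\sim Y(a)$. This proves
(i). It also proves (ii), because the three planes spanned by pairs of
$\Delta_1,\Delta_2,\Delta_3$ have only the origin in common.
\end{proof}

\section{Proofs for Section \ref{sec:tree}}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We first show that if $a\notin A(p)$, then some neighbor of $a$ is strictly
better than $a$ at $p$. Let $B$ be the set of all actions strictly better than
$a$ at $p$. For $b\in B$, let $f_b$ be the positive multiple of $u(b)-u(a)$
with $p\cdot f_b=1$. These vectors are distinct: if $f_b=f_c$ with $b\neq c$,
then one of $u(b)$ and $u(c)$ is a convex combination of the other and $u(a)$,
so that action is never uniquely optimal.

The beliefs $q$ with $A(q)=\{a\}$ form a nonempty relatively open subset of the
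simplex. We can therefore choose one at which the negative numbers $q\cdot f_b$
are distinct. Let the largest of them be $q\cdot f_b=-\lambda$. At the belief
$(q+\lambda p)/(1+\lambda)$, action $a$ ties with $b$ and beats the rest of
$B$. It also beats every other action, being strictly better at $q$ and weakly
better at $p$. So $b$ is the required neighbor.

That neighbor is also strictly better than $a$ under $w$. Hence every
$w$-optimal action is $u$-optimal. Conversely, let $a\in A(p)$ and
$A(q)=\{a\}$. At $(1-\eta)p+\eta q$ with $0<\eta\leq1$, action $a$ is the only
$u$-optimal action, so it is $w$-optimal. Letting $\eta\to0$ shows that it is
$w$-optimal at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Necessity is \eqref{eq:fit}, with $d=X(a)-\tau u(a)$. For sufficiency, choose a
root $o$ and set $Y(o)=X(o)$. Suppose that $Y(a)\sim X(a)$ has been defined and
that $b$ is a child of $a$. Take $d$ and $\tau$ from the alignment on
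$\{a,b\}$. Then $Y(a)=\gamma(d+\tau u(a))+\kappa\one$ for some $\gamma\neq0$
and $\kappa$, and we set $Y(b)=\gamma(d+\tau u(b))+\kappa\one\sim X(b)$.

This defines a profile $Y$ equivalent to $X$ such that $Y(b)-Y(a)$ is a
multiple of $u(b)-u(a)$ on every edge. For small $|t|$, Lemma~\ref{lem:local}
applies to $w=u+tY$. So $Y$ is neutral, and Proposition~\ref{prop:suff}
applies.
\end{proof}

\section{Proof of Theorem \ref{thm:complete}}

Sufficiency is part of Proposition~\ref{prop:suff}. Let $X$ be incentivizable.
If $\bar X$ is identically zero, then $X$ is aligned, with $d=0$ and $\tau=0$.
Otherwise, choose $o$ with $\bar X(o)\neq0$ and any three other actions. Their
payoff differences from $o$ are independent, so the three planes spanned by
pairs of these differences meet only at the origin. Two of the actions, $b$ and
$c$, therefore satisfy
\[
\bar X(o)\notin P:=\spn\{\Delta_o^b,\Delta_o^c\}.
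\]
By \eqref{eq:fit}, there is $\tau$ such that the profile
$Y(a)=X(o)+\tau(u(a)-u(o))$ agrees with $X$ at $o$ and $b$. This profile is
aligned, hence incentivizable. The vectors $\Delta_c^o,\Delta_c^b$ form a basis
of $P$, and $\bar Y(c)=\bar X(o)+\tau\Delta_o^c\notin P$. By
Lemma~\ref{lem:ext}(i), the profiles agree at $c$. By Lemma~\ref{lem:ext}(ii)
with the neighbors $o,b,c$, they agree at every other action. \qed

\section{Proof of Theorem \ref{thm:product}}\label{app:product}

\subsection{Preliminaries}

Let $E_i=\spn\{\Delta_{a_i}^{b_i}:a_i,b_i\in A_i\}\subseteq\R^\Theta$. We use
two facts.
\begin{enumerate}
\item[(F1)] Two actions $a$ and $b$ that differ in exactly one task $i$ are
adjacent, and $\Delta_a^b$ is a nonzero element of $E_i$.
\item[(F2)] The subspaces $E_1,\dots,E_I$ are linearly independent.
\end{enumerate}

For (F1), note that $A(p)$ is the product of the sets of optimal actions in the
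tasks under the marginals of $p$. Each action of a task is therefore uniquely
optimal in that task at some belief. In a task with two actions, the two tie
somewhere between such beliefs, so every task has a complete adjacency graph.
Now take a product belief under which exactly $a_i$ and $b_i$ are optimal in
task $i$, and $a_j$ is uniquely optimal in each task $j\neq i$. For (F2),
vectors in $E_i$ depend only on $\theta_i$ and sum to zero, so the subspaces
are mutually orthogonal.

\subsection{Sufficiency}

If $Y$ has the form \eqref{eq:weighted}, then
$u+tY=td+\sum_i(1+t\tau_i)u_i$. For small $|t|$, all the weights $1+t\tau_i$
are positive, so the optimal actions in each task are unchanged. Thus $Y$ is
neutral, and every weighted-aligned profile is incentivizable by
Proposition~\ref{prop:suff}.

\subsection{Necessity}

Let $X$ be incentivizable and depend nontrivially on at least three tasks.

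\emph{Step 1: the base action.} We find $o\in A$ such that
\begin{equation}\label{eq:base}
\bar X(o)\notin E_i+E_j\qquad\text{for all $i$ and $j$.}
\end{equation}
Let $k$ be a task on which $X$ depends nontrivially, and put
$F_k=\sum_{j\neq k}E_j$. Take $a$ and $b$ that differ only in task $k$ and have
$X(a)\not\sim X(b)$. Then $\rho\neq0$ in \eqref{eq:adj}. Since
$\Delta_a^b\notin F_k$, one of $a$ and $b$ has its centered question outside
$F_k$. Let $o_k$ be the $k$th coordinate of that action. By \eqref{eq:adj},
changing any other coordinate multiplies the centered question by a nonzero
number and adds an element of $F_k$. So $\bar X(c)\notin F_k$ for every action
$c$ with $c_k=o_k$.

Choose $o_k$ in this way for three tasks, and choose the other coordinates of
$o$ arbitrarily. Given $i$ and $j$, one of the three tasks, $k$, differs from
both. Then $E_i+E_j\subseteq F_k$, which proves \eqref{eq:base}.

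\emph{Step 2: the candidate.} For each task $i$, pick an action $b^i$ that
differs from $o$ in that task alone. By \eqref{eq:fit}, there is $\tau_i$ with
$X(b^i)\sim X(o)+\tau_i(u(b^i)-u(o))$. (If task $i$ has only one action, omit
$b^i$ and set $\tau_i=0$.) Define
\[
Y(a)=X(o)+\sum_i\tau_i\bigl(u_i(a_i)-u_i(o_i)\bigr).
\]
This profile has the form \eqref{eq:weighted}, so it is incentivizable. It
agrees with $X$ at $o$ and at each $b^i$. If $a$ differs from $o$ only in tasks
$i$ and $j$, possibly with $i=j$, then $\bar Y(a)-\bar X(o)\in E_i+E_j$, and
\eqref{eq:base} gives
\begin{equation}\label{eq:outside}
\bar Y(a)\notin E_i+E_j.
\end{equation}

\emph{Step 3: induction.} We show that $X$ and $Y$ agree at every $a\neq o$, by
induction on the number $n$ of tasks in which $a$ differs from $o$.

Suppose that $n=1$, with the difference in task $i$. We may assume that
$a\neq b^i$. Then $o$ and $b^i$ are neighbors of $a$, and
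$\Delta_a^o,\Delta_a^{b^i}\in E_i$ are independent by the hypothesis on task
$i$. By \eqref{eq:outside}, Lemma~\ref{lem:ext}(i) applies.

Suppose that $n\geq2$. Resetting any one of the $n$ differing coordinates to
its value in $o$ gives a neighbor of $a$ at which the profiles agree, by the
induction hypothesis. The payoff differences from $a$ to these $n$ neighbors
are independent, by (F1) and (F2). If $n=2$, Lemma~\ref{lem:ext}(i) applies by
\eqref{eq:outside}. If $n\geq3$, Lemma~\ref{lem:ext}(ii) applies to any three
of them.

Hence $X$ is equivalent to $Y$, and so is weighted aligned. \qed

\end{document}
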